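\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newcommand{\sS}{\mathsf S}
\newcommand{\sF}{\mathsf F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathsf d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\centerline{\sc \Large Sharp Normal Approximation of the Maximum Likelihood}
\vspace{1pc}
\centerline{\sc \Large Estimator in Perturbed Multiscale Dynamical Systems}
\vspace{2pc}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

ABSTRACT. \hspace{1pc}We consider a fully observed slow-fast diffusion with noise intensity $\epsilon$, scale separation $\delta$, and unknown parameters in either drift or in both. We show that the maximum likelihood estimator (MLE) is asymptotically normal no matter how $\epsilon$ and $\delta$ tend to zero, and we bound the error of the normal approximation uniformly over convex sets. If the information is nondegenerate at the final time, the error is $O(\sqrt\epsilon+\sqrt\delta)$ in general and $O(\sqrt\epsilon+\delta)$ when only the slow drift is unknown. Both orders are optimal. Without that nondegeneracy, they hold up to an arbitrarily small loss in the exponent. We also determine exactly the regimes in which convergence of the scaled moments can be guaranteed.

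\section{Introduction}\label{S:intro}
Many systems combine a slowly evolving quantity, a rapidly fluctuating environment, and a small amount of noise. Calibrating such a system requires both an estimator and a reliable description of its error. In this paper we ask how accurate the Gaussian description is for the MLE of $\theta\in\Theta\subset\mathbb R^D$ in the model
\begin{align}
dX_t&=c_\theta(X_t,Y_t)dt+\sqrt\epsilon\,\sigma(X_t,Y_t)dW_t\label{model}\\
dY_t&=\frac1\delta f_\theta(X_t,Y_t)dt+\frac1{\sqrt\delta}\tau_1(X_t,Y_t)dW_t+\frac1{\sqrt\delta}\tau_2(X_t,Y_t)dB_t\nonumber\\
X_0&=x_0\in\mathcal X=\mathbb R^{\hat d},\quad Y_0=y_0\in\mathcal Y=\mathbb R^{d-\hat d}.\nonumber
\end{align}
The Wiener processes $W,B$ are independent, the path of $(X,Y)$ is observed on a fixed interval $[0,T]$, and $\varepsilon=(\epsilon,\delta)$ tends to zero.

For small noise on a single scale, the theory of the MLE is developed in \cite{Kut}, and asymptotic expansions are given in \cite{Yos}. Periodic multiscale models are treated in \cite{SC}. The work closest to ours is that of Gailus and Spiliopoulos \cite{GS}. For (\ref{model}) with $f$ known, they prove asymptotic normality and convergence of moments, provided that $\delta\le\epsilon^\alpha$ for some $\alpha>0$. They give no rate of convergence, and they leave parameters in the fast drift as a possible extension. The later papers \cite{GS2,BGS} construct other estimators from discrete observations of $X$ alone, and \cite{GS2} names Berry--Esseen bounds as a further direction. Quantitative central limit theorems for the fluctuations of $X$ itself appear in \cite{BS,Dha}. We know of no earlier rate for the normal approximation of the MLE in (\ref{model}).

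The rates below do not follow from general martingale theorems. A fluctuation of size $r$ in the quadratic variation may cost $\sqrt r$ in Kolmogorov distance \cite{Mou}, and a logarithm may be lost even if the quadratic variation is deterministic \cite{Bol}. Recent Berry--Esseen bounds for discrete-time Markov chains may be found in \cite{HW,WLKR}.

We make three contributions. Firstly, we prove asymptotic normality with no relation between $\epsilon$ and $\delta$, for parameters in the slow drift, in the fast drift, or shared by the two. Secondly, we find the optimal order of the error. It is $\sqrt\epsilon+\sqrt\delta$ in general (Theorem \ref{T:main}) and $\sqrt\epsilon+\delta$ in the model of \cite{GS} (Theorem \ref{T:slow}); the latter can be much smaller than the fluctuations of $X$. These exact orders are proved under a nondegeneracy condition at time $T$. Without it we lose an arbitrarily small power, and we do not know whether that loss is real. Thirdly, we characterize the sequences $\varepsilon_n$ along which moments must converge (Theorem \ref{T:moments}). In particular, the restriction $\delta\le\epsilon^\alpha$ is superfluous for normality but necessary for moments, whichever estimator is used.

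As to method, we replace the Ibragimov--Has'minskii argument of \cite{GS} by a direct expansion of the likelihood equation, and we average with Poisson equations in the manner of \cite{PV1,PV2}. Completing a martingale by an independent Gaussian vector, and bounding a Berry--Esseen distance in terms of itself, are ideas from \cite{Bol,Got}. We combine them with correctors and with a weighted anti-concentration estimate. For the order $\sqrt\epsilon+\delta$ we use a feedback coupling of the kind found in \cite{Hai}, which makes the score conditionally Gaussian.

Section \ref{S:mle} defines the MLE and Section \ref{S:prelim} gives the assumptions and an ergodic theorem. Sections \ref{S:cons}, \ref{S:normal} and \ref{S:moments} treat consistency, normal approximation and moments. Section \ref{S:examples} shows that the rates are optimal, and Section \ref{S:ext} lists open questions. The technical proofs are in Section \ref{S:app}, the appendix.

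\section{The Maximum Likelihood Estimator}\label{S:mle}
Let $\Theta$ be bounded, open and convex. Write $\{1,\dots,D\}=\sS\cup\sF$, where $c_\theta$ depends only on the coordinates $\theta_\sS$ and $f_\theta$ only on $\theta_\sF$. The two sets may overlap, and either may be empty. Put
\[
a=\tau_1\tau_1^T+\tau_2\tau_2^T,\qquad
A=\begin{pmatrix}\sigma\sigma^T&\sigma\tau_1^T\\ \tau_1\sigma^T&a\end{pmatrix},\qquad
b_\theta=\begin{pmatrix}c_\theta/\sqrt\epsilon\\ f_\theta/\sqrt\delta\end{pmatrix}.
\]
The process $\mathbf X=(X/\sqrt\epsilon,\sqrt\delta\,Y)$ has drift $b_\theta$ and diffusion matrix $A$. By Girsanov's theorem the log-likelihood is
\[
\ell(\vartheta)=\int_0^Tb_\vartheta^TA^{-1}(X_t,Y_t)\,d\mathbf X_t-\frac12\int_0^Tb_\vartheta^TA^{-1}b_\vartheta(X_t,Y_t)\,dt .
\]
We take a version continuous in $\vartheta$, and $\hat\theta$ denotes any measurable maximizer over $\bar\Theta$. If $\sF=\emptyset$ and either $\sigma$ is square or $\tau_1=0$, then $\epsilon\ell$ is the function maximized in \cite{GS}, up to a term free of $\vartheta$. In other cases the two may differ; $\ell$ is the exact log-likelihood.

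Throughout, $\theta$ is the true value and
\[
r=\sqrt\epsilon+\sqrt\delta,\qquad R=\mathrm{diag}\Big(\big(\epsilon^{-1}1_{i\in\sS}+\delta^{-1}1_{i\in\sF}\big)^{-1/2}\Big)_{i\le D},\qquad \hat u=R^{-1}(\hat\theta-\theta).
\]
Note that $\|R\|\le r$ and $|R^{-1}v|^2=|v_\sS|^2/\epsilon+|v_\sF|^2/\delta$.

\section{Preliminaries and Assumptions}\label{S:prelim}
Let $\la y\ra=(1+|y|^2)^{1/2}$. For $\alpha\in(0,1)$ and $k\in\{0,2\}$, let $\mathcal C^{k+\alpha}_q$ be the space of functions on $\mathcal Y$ with finite norm $\sup_y\la y\ra^{-q}\|g\|_{C^{k+\alpha}(B(y,1))}$. Call a family of functions $g(x,y)$ \textit{regular} if $\nabla_x^jg$, $j\le2$, are continuous and, for $x$ in any bounded set, the functions $\nabla^j_xg(x,\cdot)$ are bounded in some $\mathcal C^\alpha_q$ uniformly over the family. \textit{Polynomially bounded} means bounded by $C\la y\ra^q$ for $x$ in any bounded set.

\begin{condition}\label{C:reg} (Regularity)
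The functions $A,c_\theta,f_\theta,\nabla_\theta c_\theta,\nabla_\theta f_\theta$, $\theta\in\bar\Theta$, form regular families. The derivatives $\nabla^2_\theta c_\theta$ and $\nabla_\theta^2f_\theta$ are continuous and polynomially bounded. For $x$ in any bounded set, $a$ is bounded and $A$ is uniformly positive definite.
\end{condition}

\begin{condition}\label{C:rec} (Recurrence)
$f_\theta(x,y)\cdot y\to-\infty$ as $|y|\to\infty$, uniformly in $\theta\in\bar\Theta$ and in $x$ in bounded sets. For $\theta\in\Theta$, neither (\ref{model}) nor the equation (\ref{ode}) below explodes on $[0,T]$.
\end{condition}

The operator $\cL_x=f_\theta(x,\cdot)\cdot\nabla_y+\frac12a(x,\cdot):\nabla_y^2$ then has a unique invariant probability measure $\mu_x$, which charges every open set. We write $\bar g(x)=\int g(x,y)\mu_x(dy)$ and define $\bar X$ by
\begin{equation}\label{ode}
\bar X_t=x_0+\int_0^t\bar c_\theta(\bar X_s)ds .
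\end{equation}
These conditions are of the same kind as those of \cite{GS}. We make explicit the bounds on $a$ and on mixed derivatives that are needed there to apply \cite{PV2}, and we impose no growth restriction in $x$.

Fix a compact set $\tilde\Theta\subset\Theta$. All statements are uniform in $\theta\in\tilde\Theta$, for $r$ sufficiently small. The letters $C,m$ denote large constants that may change from line to line. They may depend on the model, on $\tilde\Theta$ and on the exponents in use, but not on $\varepsilon$, $\theta$ or time. The exponents $N<\infty$ and $\eta>0$ are arbitrary. We write $F=O_*(h)$ if $\|F\|_{L^p}\le C_ph$ for every $p$, and we call an event \textit{negligible} if its probability is $O(r^N)$ for every $N$. For a symmetric matrix, $V\ge h$ means $V\ge h\,\Id$.

We make two reductions. First, the paths $\bar X$ depend continuously on $\theta$ (Lemma \ref{L:poisson}), so some ball $\mathcal B$ contains their unit neighborhoods. We replace $x$ in every coefficient by $\pi(x)$, where $\pi$ is smooth, compactly supported, and equal to the identity on $\mathcal B$. The conditions then hold uniformly in $x\in\mathcal X$. By weak uniqueness the law of the process is unchanged until $X$ leaves $\mathcal B$, and $\ell$ is unchanged if $X$ does not leave. The probability of leaving, bounded in (\ref{exit}), is absorbed by every error term below.

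Second, we write $d\mathbf X=b_\theta\,dt+\Sigma\,dw$, where $w=(w^1,w^2)$ is a Wiener process for the underlying filtration $(\cF_t)$ and
\[
\Sigma=\begin{pmatrix}\sigma_1&\sigma_2\\0&a^{1/2}\end{pmatrix},\qquad \sigma_2=\sigma\tau_1^Ta^{-1/2},\qquad\sigma_1=(\sigma\sigma^T-\sigma_2\sigma_2^T)^{1/2}.
\]
Both $\Sigma$ and $\Sigma^{-1}$ are regular. Let $\mathcal I$ be the class of It\^o processes $\xi_t=\int_0^t\xi'_sdw_s+\int_0^t\xi''_sds$ with $\xi'_s,\xi''_s=O_*(1)$. By It\^o's formula, $\mathcal I$ is closed under products.

\begin{theorem}\label{T:erg}
Assume Conditions \ref{C:reg} and \ref{C:rec}, and allow $\epsilon=0$. Let $g$ be regular and put $\mathcal E_t=\int_0^t(g(X_s,Y_s)-\bar g(\bar X_s))ds$.
\begin{enumerate}
\item[(a)] $\sup_t|\int_0^t(g(X_s,Y_s)-\bar g(X_s))ds|=O_*(\sqrt\delta)$ and $\sup_t|X_t-\bar X_t|=O_*(r)$. For each fixed $h>0$,
\begin{equation}\label{exit}
P\big(\sup\nolimits_t|X_t-\bar X_t|>h\big)\le C\delta^N+Ce^{-1/(C\epsilon)}.
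\end{equation}
\item[(b)] $\mathcal E_t=r\xi_t+O_*(r^2)$ with $\xi\in\mathcal I$, so that $\mathcal E_t-\mathcal E_s=O_*(r\sqrt{t-s}+r^2)$. Moreover, $|E\mathcal E_t|\le Cr^2$.
\item[(c)] If $g\ge0$ and $v=\int_s^t\bar g(\bar X_{s'})ds'$, then $\mathcal E_t-\mathcal E_s=O_*\big(r^{1-\eta}(\sqrt v+r)\big)$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{A:erg}. The first two estimates in (a) are essentially those of \cite{GS}. Part (c) is what allows the information to degenerate in time.

\section{Consistency of the MLE}\label{S:cons}
\begin{condition}\label{C:id} (Identifiability)
Let $\theta\in\Theta$ and $\vartheta\in\bar\Theta$, and let $\bar X$ correspond to $\theta$. If $c_\vartheta=c_\theta$ on $\{\bar X_t\}_{t\le T}\times\mathcal Y$, then $\vartheta_\sS=\theta_\sS$. The functions $\partial_{\theta_i}c_\theta$, $i\in\sS$, are linearly independent on that set. The same holds with $f,\sF$ in place of $c,\sS$.
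\end{condition}

For $\sF=\emptyset$, this is the usual qualitative form of identifiability together with positivity of the Fisher information. Define
\begin{gather*}
G_\vartheta=\Sigma^{-1}(\nabla_\vartheta b_\vartheta)R,\qquad\tilde G_\vartheta=\int_0^1G_{\theta+s(\vartheta-\theta)}ds,\\
M_t(\vartheta)=\int_0^tG_\vartheta^T(X_s,Y_s)dw_s,\qquad K_t(\vartheta)=\int_0^tG_\vartheta^T\tilde G_\vartheta(X_s,Y_s)ds .
\end{gather*}
By the choice of $R$, the family $G_\vartheta$ is regular and $\nabla_\vartheta G_\vartheta$ is polynomially bounded, uniformly in $\varepsilon$. Set
\[
G=G_\theta,\quad M_t=M_t(\theta),\quad q=G^TG,\quad Q_t=\bar q(\bar X_t),\quad J_{s,t}=\int_s^tQ_{s'}ds',\quad J=J_{0,T},
\]
and write $\la M\ra_{s,t}=\int_s^tq(X_{s'},Y_{s'})ds'$ for the quadratic variation.

\begin{lemma}\label{L:lower}
Assume Conditions \ref{C:reg}--\ref{C:id}. Then $1/C\le J\le C$. There is an event $\Omega_0$ with $P(\Omega_0^c)\le C\delta^N+Ce^{-1/(C\epsilon)}$ on which $X$ stays in $\mathcal B$ and
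\[
\int_0^T|\tilde G_\vartheta u|^2(X_t,Y_t)dt\ge|u|^2/C\qquad\text{for all }\vartheta\in\bar\Theta,\quad u=R^{-1}(\vartheta-\theta).
\]
\end{lemma}

The proof is in Section \ref{A:exp}.

\begin{theorem}\label{T:cons}
Assume Conditions \ref{C:reg}--\ref{C:id}. Then $\hat u1_{\Omega_0}=O_*(1)$. In particular, $\hat\theta-\theta=O_*(r)$.
\end{theorem}

\noindent\textit{Proof.} The Burkholder--Davis--Gundy (BDG) inequality gives $M_T(\vartheta)-M_T(\vartheta')=O_*(|\vartheta-\vartheta'|)$. By Kolmogorov's criterion, the $(1-\eta)$-H\"older norm of $M_T(\cdot)$ on $\bar\Theta$ is $O_*(1)$. With $u=R^{-1}(\vartheta-\theta)$ we have $\Sigma^{-1}(b_\vartheta-b_\theta)=\tilde G_\vartheta u$, so the stochastic Fubini theorem yields
\begin{equation}\label{lr}
\ell(\vartheta)-\ell(\theta)=u\cdot\int_0^1M_T(\theta+s(\vartheta-\theta))ds-\frac12\int_0^T|\tilde G_\vartheta u|^2dt .
\end{equation}
This is nonnegative at $\vartheta=\hat\theta$. Hence, on $\Omega_0$,
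\begin{equation}\label{ubound}
|\hat u|\le C\sup\nolimits_\vartheta|M_T(\vartheta)| .
\end{equation}
The last assertion follows because $\Theta$ is bounded and $\Omega_0^c$ is negligible. \qed

\section{Asymptotic Normality of the MLE}\label{S:normal}
Let $\cN(V)$ be a centered Gaussian vector with covariance $V$. Let $d_c(U,U')$ be the supremum of $|P(U\in\cK)-P(U'\in\cK)|$ over convex Borel sets $\cK\subset\mathbb R^D$.

\begin{definition}
The Fisher information and the error of the normal approximation are
\[
I_\varepsilon(\theta)=\int_0^T\overline{(\nabla_\theta b_\theta)^TA^{-1}\nabla_\theta b_\theta}\,(\bar X_t)dt,\qquad
\mathcal D_\varepsilon(\theta)=d_c\big(I_\varepsilon(\theta)^{1/2}(\hat\theta-\theta),\cN(\Id)\big).
\]
\end{definition}

If $\sF=\emptyset$, then $I_\varepsilon(\theta)=I(\theta)/\epsilon$ with $I(\theta)$ free of $\varepsilon$. In general $RI_\varepsilon(\theta)R=J$, so that $\mathcal D_\varepsilon(\theta)=d_c(J\hat u,\cN(J))$ by linear invariance.

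\begin{condition}\label{C:term} (Terminal Nondegeneracy)
For $\theta\in\Theta$, the functions $\partial_{\theta_i}c_\theta(\bar X_T,\cdot)$, $i\in\sS$, are linearly independent, and so are $\partial_{\theta_i}f_\theta(\bar X_T,\cdot)$, $i\in\sF$. Also, $\nabla^3_\theta c_\theta$ and $\nabla_\theta^3f_\theta$ are continuous and polynomially bounded.
\end{condition}

For a scalar parameter in the slow drift, the first requirement says only that $\partial_\theta c_\theta(\bar X_T,\cdot)\not\equiv0$.

Given a convex set $\cK$, write $\dd(z)=\operatorname{dist}(z,\partial\cK)$. Let $\zeta$ be a standard Gaussian vector independent of everything else. We use two standard facts \cite[Sections 3 and 11]{BR}: if $V\ge1/C$, then for every $h>0$ and every random vector $U$,
\begin{gather}
P\big(\dd(\cN(V))\le h\big)\le Ch,\label{shell}\\
d_c(U,\cN(V))\le2d_c\big(U+h\zeta,\cN(V+h^2\Id)\big)+Ch.\label{smoothing}
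\end{gather}
Applying (\ref{shell}) to the inner and outer parallel sets of $\cK$ shows that
\begin{equation}\label{perturb}
P(|U-U'|>h)\le h\quad\Longrightarrow\quad d_c(U,\cN(V))\le d_c(U',\cN(V))+Ch .
\end{equation}

The main theorem rests on three lemmata, each of which assumes Conditions \ref{C:reg}--\ref{C:id}.

\begin{lemma}\label{L:exp}
On an event $\Omega_1\subset\Omega_0$ with negligible complement,
\[
K_T(\hat\theta)\hat u=M_T(\hat\theta)\qquad\text{and}\qquad J\hat u=M_T+O_*(r^{1-\eta}).
\]
Under Condition \ref{C:term}, $J\hat u=M_T+r\xi_T+O_*(r^{3/2})$ on $\Omega_1$ for some $\xi\in\mathcal I$.
\end{lemma}

\begin{lemma}\label{L:clt}
$d_c(M_T,\cN(J))\le Cr^{1-\eta}$.
\end{lemma}

\begin{lemma}\label{L:sharp}
Under Condition \ref{C:term}, $d_c(M_T+r\xi_T,\cN(J))\le Cr$ for every $\xi\in\mathcal I$.
\end{lemma}

The proofs are in Sections \ref{A:exp}, \ref{A:clt} and \ref{A:sharp}, respectively.

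\begin{theorem}\label{T:main}
Assume Conditions \ref{C:reg}--\ref{C:id}. For every $\eta>0$ and all small $\epsilon,\delta$, with no relation between them,
\[
\sup_{\theta\in\tilde\Theta}\mathcal D_\varepsilon(\theta)\le C_\eta(\sqrt\epsilon+\sqrt\delta)^{1-\eta}.
\]
If Condition \ref{C:term} also holds, then
\[
\sup_{\theta\in\tilde\Theta}\mathcal D_\varepsilon(\theta)\le C(\sqrt\epsilon+\sqrt\delta).
\]
\end{theorem}

\noindent\textit{Proof.} By Lemma \ref{L:exp} and Markov's inequality, $|J\hat u-M_T|\le r^{1-2\eta}$ outside a negligible event. Under Condition \ref{C:term}, likewise $|J\hat u-M_T-r\xi_T|\le r$. Apply (\ref{perturb}) and Lemmata \ref{L:clt} and \ref{L:sharp}. \qed

When the fast drift is known, the score is orthogonal to the noise driving $Y$, even if $\tau_1\neq0$. The term $\sqrt\delta$ then disappears.

\begin{theorem}\label{T:slow}
Assume Conditions \ref{C:reg}--\ref{C:id} and $\sF=\emptyset$. Assume that $c_\theta,\nabla_\theta c_\theta,f$ and $A$ are Lipschitz in $y$ on each ball $B(y,1)$, with a polynomially bounded constant. For every $\eta>0$ and all small $\epsilon,\delta$,
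\[
\sup_{\theta\in\tilde\Theta}\mathcal D_\varepsilon(\theta)\le C_\eta(\epsilon^{1/2-\eta}+\delta).
\]
If Condition \ref{C:term} also holds, then
\[
\sup_{\theta\in\tilde\Theta}\mathcal D_\varepsilon(\theta)\le C(\sqrt\epsilon+\delta).
\]
\end{theorem}

The proof is in Section \ref{A:slow}.

\section{Convergence of Moments}\label{S:moments}
For a sequence $\varepsilon_n\to0$, consider the two properties
\[
\text{(S)}\ \ \text{for some $\alpha>0$, $\delta_n\le\epsilon_n^\alpha$ for all large $n$;}\qquad\quad\text{(F)}\ \ \epsilon_n\log(1/\delta_n)\to0 .
\]

\begin{theorem}\label{T:moments}
Assume Conditions \ref{C:reg}--\ref{C:id}. Assume (S) if $\sS\ne\emptyset$, and (F) if $\sF\neq\emptyset$. Then for every $p>0$, uniformly in $\theta\in\tilde\Theta$,
\[
E_\theta\big|I_{\varepsilon_n}(\theta)^{1/2}(\hat\theta-\theta)\big|^p\to E|\zeta|^p .
\]
Conversely, suppose that (S) fails. Then there is a smooth model with $D=1$ and $\sF=\emptyset$, satisfying Conditions \ref{C:reg}--\ref{C:term}, such that for any estimators $\tilde\theta_n$, any two distinct $\theta_1,\theta_2\in\Theta$ and any $p>0$,
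\[
\limsup_{n\to\infty}\ \max_{i=1,2}E_{\theta_i}\big|I_{\varepsilon_n}(\theta_i)^{1/2}(\tilde\theta_n-\theta_i)\big|^p=\infty .
\]
If (F) fails, the same is true for a model with $\sS=\emptyset$ and all large $p$.
\end{theorem}

\noindent\textit{Proof.} On $\Omega_0$, Theorem \ref{T:cons} gives uniform integrability and Theorem \ref{T:main} gives convergence in law. The contribution of $\Omega_0^c$ is at most
\[
C\big(\epsilon^{-p/2}1_{\sS\ne\emptyset}+\delta^{-p/2}1_{\sF\ne\emptyset}\big)\big(\delta^N+e^{-1/(C\epsilon)}\big),
\]
which tends to zero for large $N$ under our assumptions.

For the converse, take $T=1$ and $\Theta=(-1,1)$. Suppose that $\ell$ is constant on an event $\mathcal A$ determined by the path. The laws $P_\theta$ then agree on subsets of $\mathcal A$, so
\begin{equation}\label{twopoint}
\sum_{i=1,2}E_{\theta_i}|\tilde\theta_n-\theta_i|^p\ge(|\theta_1-\theta_2|/2)^pP(\mathcal A).
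\end{equation}

If (S) fails, pass to a subsequence along which $L_n=\log\epsilon_n/\log\delta_n\to\infty$. Put $\varrho=\delta_n^{-1/2}$. Choose a smooth even function $\chi\ge1$ with bounded derivatives, increasing to infinity on $[0,\infty)$ so slowly that $\chi_n=\chi(3\varrho)$ satisfies $\chi_n=o(L_n)$ and $\chi_n^2=o(\log\varrho)$. Let $g\not\equiv0$ be smooth and supported in $[-1,1]$, and consider
\[
dX=\theta g(Y)dt+\sqrt\epsilon\,dW,\qquad dY=-\frac1\delta\frac{\chi(Y)Y}{1+Y^2}dt+\frac1{\sqrt\delta}dB,\qquad y_0=2 .
\]
Let $\mathcal A=\{\inf_{t\le1}Y_t>1\}$. The process $Y_{\delta t}$ has unit noise, and its drift on $[1,3\varrho]$ is at most $\chi_n/y$ in absolute value. Its scale density there lies between $1$ and $y^{2\chi_n}$. It therefore reaches $2\varrho$ before $1$ with probability at least $(2\varrho)^{-2\chi_n-1}$. By Girsanov's theorem and the Cauchy--Schwarz inequality, it then stays in $(\varrho,3\varrho)$ for a time $\varrho^2$ with probability at least $e^{-\chi_n^2}/C$. Thus $P(\mathcal A)\ge\epsilon_n^{o(1)}$. Since $I_\varepsilon$ is a constant multiple of $1/\epsilon$, (\ref{twopoint}) proves the claim.

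If (F) fails, then $\delta_n\le e^{-1/(C\epsilon_n)}$ along a subsequence. Let $g$ be smooth and bounded, vanishing exactly on $(-\infty,1/2]$, and consider
\[
dX=dt+\sqrt\epsilon\,dW,\qquad dY=\frac1\delta(\theta g(X)-Y)dt+\frac1{\sqrt\delta}dB,\qquad x_0=0 .
\]
Let $\mathcal A=\{\sup_{t\le1}|X_t|\le1/2\}$. The Cameron--Martin formula and symmetry give $P(\mathcal A)\ge\frac12e^{-1/(2\epsilon)}$ for small $\epsilon$. Since $I_\varepsilon$ is a constant multiple of $1/\delta$, (\ref{twopoint}) proves the claim for large $p$. \qed

\section{Examples}\label{S:examples}
Two examples show that the rates are optimal, whatever the relative size of $\epsilon$ and $\delta$. In both, $T=1$, $\Theta=(-1,1)^D$, the true value is $0$, and all the relevant conditions hold. Let $\mathsf N$ and $\mathsf n$ be the standard normal distribution function and density.

For Theorem \ref{T:slow}, consider
\[
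dX=e^\theta Ydt+\sqrt\epsilon\,dW,\qquad dY=-\delta^{-1}Ydt+\sqrt{2/\delta}\,dB,\qquad y_0=1 .
\]
Here $I_\varepsilon(0)=1/\epsilon$. Put $\Gamma=\int_0^1Y^2dt$. Then $e^{\hat\theta}$ is the projection of $1+\sqrt\epsilon\,\Gamma^{-1}\int_0^1YdW$ onto $[1/e,e]$. Conditioning on $Y$,
\[
P(\hat\theta/\sqrt\epsilon\le-1)=E\,\mathsf N(x\sqrt\Gamma),\qquad x=(e^{-\sqrt\epsilon}-1)/\sqrt\epsilon=-1+\tfrac12\sqrt\epsilon+O(\epsilon).
\]
It\^o's formula gives $\Gamma=1+\sqrt{2\delta}\int_0^1YdB-\frac\delta2(Y_1^2-1)$. Hence $\Gamma-1=O_*(\sqrt\delta)$, $E\Gamma=1$ and $\operatorname{Var}\Gamma=2\delta+o(\delta)$. The second derivative of $\gamma\mapsto\mathsf N(x\sqrt\gamma)$ at $\gamma=1$ is $-\frac14(x+x^3)\mathsf n(x)$. Therefore
\[
P(\hat\theta/\sqrt\epsilon\le-1)-\mathsf N(-1)=\big(\tfrac12\mathsf n(1)+o(1)\big)(\sqrt\epsilon+\delta).
\]

For Theorem \ref{T:main}, consider
\[
dX=e^{\theta_1}dt+\sqrt\epsilon\,dW,\qquad dY=\delta^{-1}(e^{\theta_2}-Y)dt+\delta^{-1/2}dB .
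\]
Here $I_\varepsilon(0)=\mathrm{diag}(1/\epsilon,1/\delta)$. Up to projection, $e^{\hat\theta_1}=1+\sqrt\epsilon\,W_1$ and $e^{\hat\theta_2}=1+\sqrt\delta B_1$. The half-planes $\{z_i\le-1\}$ give $\mathcal D_\varepsilon(0)\ge(\frac12\mathsf n(1)+o(1))\max(\sqrt\epsilon,\sqrt\delta)$.

\section{Possible Extensions}\label{S:ext}
We have not decided whether the loss $\eta$ in Theorems \ref{T:main} and \ref{T:slow} can be removed when the information degenerates at time $T$. Our arguments for the exact rates use the last part of the trajectory to smooth the law of the score. Also, our results require that $Y$ be observed. Analogous bounds for the estimators of \cite{GS2}, which use $X$ alone, would be of interest.

\section{Appendix}\label{S:app}
Section \ref{A:erg} proves the ergodic theorem, and Section \ref{A:exp} the estimates on the likelihood. Sections \ref{A:clt}--\ref{A:slow} contain the normal approximations. Functions without arguments are evaluated at $(X_t,Y_t)$.

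\subsection{Auxiliary Bounds and the Ergodic Theorem}\label{A:erg}
\begin{lemma}\label{L:mom}
For $p>0$, $k\ge2$ and $s\le t$,
\[
E\big[\la Y_t\ra^{2p}\,\big|\,\cF_s\big]\le C+\la Y_s\ra^{2p}\Big(1+\frac{t-s}{\delta\la Y_s\ra^2}\Big)^{-k},\qquad E\sup_{t\le T}\la Y_t\ra^{2p}\le C/\delta .
\]
The first bound holds for all times, with $\delta=1$, for the diffusion generated by $\cL_x$.
\end{lemma}

\noindent\textit{Proof.} Let $z=\la y\ra^2$ and $H(u,y)=z^p(1+u/z)^{-k}$ for $u\ge0$. Then $\partial_zH\ge pH/z$ and $|\partial_uH|+|\partial_zH|+z|\partial_z^2H|\le CH/z$. Wherever $f_\theta\cdot y\le0$, it follows that
\[
(\cL_x-\partial_u)H\le(H/z)(2p\,f_\theta\cdot y+C).
\]
Thus $(\cL_x-\partial_u)H\le0$ outside a fixed ball. Inside that ball it is at most $C(1+u)^{-2}$, which is integrable in $u$. It\^o's formula for $H((t-s')/\delta,Y_{s'})$, $s\le s'\le t$, with localization and Fatou's lemma, gives the first bound.

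In particular, all moments of $Y_t$ are bounded. Since $\cL_x\la y\ra^{2p}\le C$, It\^o's formula and the BDG inequality bound the expected supremum over any interval of length $\delta$ by $C$. Summing over such intervals gives the second bound. \qed

Consequently, the measures $\mu_x$ have uniformly bounded moments. The next lemma is a variant of the results of \cite{PV1,PV2}. We include a proof because $f_\theta$ may be unbounded.

\begin{lemma}\label{L:poisson}
If $g$ is regular, then $\bar g$ has bounded derivatives in $x$ up to order two, and there is a solution of $\cL_x\Phi=g-\bar g$ such that $\Phi,\nabla_y\Phi$ and $\nabla_y^2\Phi$ are regular. Moreover, $\bar g$ depends on the parameter $\theta$ in $\cL_x$ in a Lipschitz manner.
\end{lemma}

\noindent\textit{Proof.} Fix $x,\theta$ and a function $g(y)$ in the unit ball of $\mathcal C^\alpha_q$, with $\alpha$ small. For $\beta\in(0,1]$, let $v_\beta=-\int_0^\infty e^{-\beta t}e^{t\cL_x}g\,dt$, so that $(\cL_x-\beta)v_\beta=g$. Lemma \ref{L:mom} gives $\beta|v_\beta|\le C\la y\ra^q$. Hence $\Phi_\beta=v_\beta-v_\beta(0)$ satisfies $|(\cL_x-\beta)\Phi_\beta|\le C\la y\ra^q$. Outside a fixed ball $B_0$ centered at $0$ we have $\cL_x\la y\ra^{q+2}\le-\la y\ra^q$. By the maximum principle,
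\[
|\Phi_\beta|\le m_\beta+C\la y\ra^{q+2},\qquad m_\beta=\max\nolimits_{\bar B_0}|\Phi_\beta| .
\]
Suppose that $m_\beta\to\infty$ along some sequence of $(x,\theta,g,\beta)$. By the interior Schauder estimates \cite{GT}, a subsequence of $\Phi_\beta/m_\beta$ converges locally in $C^2$. The limit $\Psi$ solves $(\cL-\beta)\Psi=0$ for an elliptic limit operator $\cL$ and some $\beta\ge0$. It vanishes at $0$, and $|\Psi|$ attains its maximum value $1$. This contradicts the strong maximum principle, so $m_\beta\le C$.

Letting $\beta\to0$ along a subsequence, we obtain $\Phi$ with $\Phi(0)=0$ and $|\Phi|\le C\la y\ra^{q+2}$ such that $\cL_x\Phi-g$ is constant. Schauder estimates on balls of radius $\la y\ra^{-m}$ bound $\Phi$ in some $\mathcal C^{2+\alpha}_{q'}$. Integration against $\mu_x$ shows that the constant is $-\mu_xg$. A similar barrier shows that a polynomially growing $\cL_x$-harmonic function attains its maximum modulus, and so is constant. Thus $\Phi$ is unique.

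For each $q$ we therefore have uniformly bounded linear maps $\mathcal P_x:\mathcal C^\alpha_q\to\mathcal C^{2+\alpha}_{q'}$, $g\mapsto\Phi$. Applying $\mathcal P_{x'}$ and $\mu_{x'}$ to $\cL_{x'}\mathcal P_xg$ gives
\[
\mathcal P_{x'}-\mathcal P_x=-\mathcal P_{x'}(\cL_{x'}-\cL_x)\mathcal P_x,\qquad\mu_{x'}-\mu_x=-\mu_{x'}(\cL_{x'}-\cL_x)\mathcal P_x .
\]
The same identities hold when $\theta$ varies, which proves the last assertion. After lowering $\alpha$ and raising $q$, a regular function is, by interpolation, a $C^2$ map from $x$ into $\mathcal C^\alpha_q$. The identities then give $\partial_x\mathcal P=-\mathcal P(\partial_x\cL)\mathcal P$ and $\partial_x\mu=-\mu(\partial_x\cL)\mathcal P$. These formulas can be differentiated once more. Each step only raises the weight exponent, and the lemma follows. \qed

\noindent\textit{Proof of Theorem \ref{T:erg}.} Let $\Phi$ be as in Lemma \ref{L:poisson}, and let $\psi=\nabla_y\Phi\,(0,a^{1/2})$, which is regular. It\^o's formula reads
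\begin{equation}\label{ito}
\delta\,d\Phi=(g-\bar g(X_t)+r\sqrt\delta\,e_t)dt+\sqrt\delta(\psi+re'_t)dw_t,\qquad|e_t|+|e'_t|\le C\la Y_t\ra^m .
\end{equation}

(a) Lemma \ref{L:mom} gives $\delta\sup_t|\Phi|=O_*(\sqrt\delta)$, so the first claim follows from (\ref{ito}) and the BDG inequality. By Gr\"onwall's inequality,
\[
\sup_t|X_t-\bar X_t|\le C\sup_t\Big|\int_0^t(c_\theta-\bar c_\theta(X_s))ds\Big|+C\sqrt\epsilon\sup_t\Big|\int_0^t(\sigma_1,\sigma_2)dw\Big| .
\]
This proves the second claim. By the first claim, the quadratic variation of the last integral is at most $C$ outside an event of probability $C\delta^N$. The exponential martingale inequality now gives (\ref{exit}).

(b) The representation follows from (\ref{ito}), since $\delta\Phi=O_*(r^2)$ and $\bar g(X_t)-\bar g(\bar X_t)=O_*(r)$. Taking expectations and expanding $\bar g$ to second order,
\[
E\mathcal E_t=\int_0^t\nabla\bar g(\bar X_s)E(X_s-\bar X_s)ds+O(r^2).
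\]
For $g=c_\theta$ the left side is $E(X_t-\bar X_t)$, which is therefore $O(r^2)$ by Gr\"onwall's inequality. The bound for general $g$ follows.

(c) Write $\mathcal G=\int_s^tg$, $\bar{\mathcal G}=\int_s^t\bar g(X)$ and $\Lambda=\int_s^t|\psi|^2$. A nonnegative function with bounded second derivatives satisfies Glaeser's inequality $|\nabla\bar g|\le C\sqrt{\bar g}$. Hence $\bar{\mathcal G}-v=O_*(r\sqrt v+r^2)$. By (\ref{ito}),
\begin{equation}\label{GG}
\|\mathcal G-\bar{\mathcal G}\|_p\le C\big(r\|\Lambda\|_p^{1/2}+r^2\big).
\end{equation}
Since $\cL_x\Phi^2=2\Phi(g-\bar g)+|\psi|^2$, It\^o's formula for $\Phi^2$ gives
\[
\Lambda=-2\int_s^t\Phi(g-\bar g)ds'-2\sqrt\delta\int_s^t\Phi\psi\,dw+O_*(r^2).
\]
The times at which $|\Phi|>r^{-\eta}$ contribute $O_*(r^2)$ to both integrals, by Markov's inequality. As $g,\bar g\ge0$, we obtain
\[
\|\Lambda\|_p\le Cr^{-\eta}\big(\|\mathcal G\|_p+\|\bar{\mathcal G}\|_p+r\|\Lambda\|_p^{1/2}+r^2\big)\le Cr^{-\eta}\big(v+r^2+r\|\Lambda\|_p^{1/2}\big).
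\]
Thus $\|\Lambda\|_p\le Cr^{-2\eta}(v+r^2)$, and (\ref{GG}) completes the proof. \qed

\subsection{Estimates on the Likelihood}\label{A:exp}
\noindent\textit{Proof of Lemma \ref{L:lower}.} We first claim that
\begin{equation}\label{ident}
\int_0^T\overline{|A|^{-1}|c_\vartheta-c_\theta|^2}(\bar X_t)dt\ge|\vartheta_\sS-\theta_\sS|^2/C .
\end{equation}
If not, there are points $(\theta,\vartheta)$ along which the ratio of the integral to $|\vartheta_\sS-\theta_\sS|^2$ tends to zero. By compactness we may assume that they converge, and that the direction of $\vartheta_\sS-\theta_\sS$ converges to a unit vector $v$. By continuity and the full support of $\mu_x$, at the limit point
\[
\int_0^1\nabla_{\theta_\sS}c_{\theta+s(\vartheta-\theta)}\,v\,ds=0\quad\text{on }\{\bar X_t\}_{t\le T}\times\mathcal Y .
\]
This contradicts the first part of Condition \ref{C:id} if $\vartheta_\sS\ne\theta_\sS$, and the second part otherwise. The analogue of (\ref{ident}) holds for $f$ and $\sF$.

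Since $|\tilde G_\vartheta u|^2\ge|A|^{-1}(|c_\vartheta-c_\theta|^2/\epsilon+|f_\vartheta-f_\theta|^2/\delta)$, we conclude that
\[
\int_0^T\overline{|\tilde G_\vartheta u|^2}(\bar X_t)dt\ge|u|^2/C .
\]
Letting $\vartheta\to\theta$ gives $J\ge1/C$. The upper bound on $J$ is clear.

Let $g_\vartheta=\tilde G_\vartheta^T\tilde G_\vartheta$. The field $\int_0^T(g_\vartheta-\bar g_\vartheta(X_t))dt$ is $O_*(\sqrt\delta)$ at each $\vartheta$, and its Lipschitz constant in $\vartheta$ is $O_*(1)$. Passing to a $\delta^{1/4}$-net, we find that its supremum is $O_*(\delta^{1/4})$. Moreover, $|\bar g_\vartheta(X_t)-\bar g_\vartheta(\bar X_t)|\le C|X_t-\bar X_t|$. Let $\Omega_0$ be the event that this supremum and $\sup_t|X_t-\bar X_t|$ are both below a small constant, and use (\ref{exit}). \qed

The same compactness argument shows that Condition \ref{C:term} implies $Q_T\ge1/C$. As $Q_t$ is Lipschitz in $t$, there is then a $T_0\in(0,T/2)$ such that
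\begin{equation}\label{nondeg}
Q_t\ge1/C\quad\text{for }T-2T_0\le t\le T .
\end{equation}

\noindent\textit{Proof of Lemma \ref{L:exp}.} Let $\Omega_1=\Omega_0\cap\{\hat\theta\in\Theta\}$. Its complement is negligible by Theorem \ref{T:cons}. The Fubini argument behind (\ref{lr}), applied between two arbitrary points, shows that $\ell$ is $C^1$ with $R\nabla\ell(\vartheta)=M_T(\vartheta)-K_T(\vartheta)u$. Hence, on $\Omega_1$,
\[
J\hat u=M_T(\hat\theta)-(K_T(\hat\theta)-J)\hat u .
\]
Here $M_T(\hat\theta)-M_T=O_*(r^{1-\eta})$ and $K_T(\hat\theta)-K_T(\theta)=O_*(r)$. By Theorem \ref{T:erg}(b), $K_T(\theta)-J=r\xi^0_T+O_*(r^2)$ with $\xi^0\in\mathcal I$. This proves the first expansion.

With three derivatives in $\theta$, Kolmogorov's criterion shows that the $\frac12$-H\"older norm of $\nabla M_T(\cdot)$ is $O_*(1)$. So is the supremum of $\nabla^2K_T(\cdot)$. Expand $M_T$ and $K_T$ to first order at $\theta$, and insert $\hat u=J^{-1}M_T+O_*(r^{1/2})$. This gives the second expansion, with
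\[
\xi_t=\nabla M_t(\theta)\big[r^{-1}RJ^{-1}M_t\big]-\Big(\xi^0_t+\nabla K_t(\theta)\big[r^{-1}RJ^{-1}M_t\big]\Big)J^{-1}M_t .
\]
This is a polynomial in elements of $\mathcal I$, with bounded coefficients and no constant term. \qed

\subsection{Gaussian Completion}\label{A:clt}
In this subsection $\epsilon=0$ is allowed, $\rho=r^{1-\eta}$, and $\Delta_{s,t}=\la M\ra_{s,t}-J_{s,t}$.

\begin{lemma}\label{L:root}
Let $V$ be a deterministic matrix with $V\ge J_{s,t}$ and $V\ge\rho^2$. Outside a negligible event, $V\pm\Delta_{s,t}$ is positive definite and $\|(V\pm\Delta_{s,t})^{1/2}-V^{1/2}\|\le\rho$.
\end{lemma}

\noindent\textit{Proof.} Work in an orthonormal eigenbasis $(e_i)$ of $V$, with eigenvalues $\lambda_i$. Define the symmetric matrix $F$ by $F_{ik}=(\Delta_{s,t})_{ik}/(\sqrt{\lambda_i}+\sqrt{\lambda_k})$. Theorem \ref{T:erg}(c), applied to $g=|G(e_i\pm e_k)|^2$, gives $F=O_*(r^{1-\eta/2})$. Thus $\|F\|\le\rho/4$ outside a negligible event. In that case $V^{1/2}\pm F\ge3\rho/4$ and
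\[
V\pm\Delta_{s,t}=(V^{1/2}\pm F)^2-F^2\ge\rho^2/2 .
\]
For nonnegative matrices, $\|V_1^{1/2}-V_2^{1/2}\|\le\|V_1-V_2\|^{1/2}$ \cite[Theorem X.1.1]{Bha}. Hence $(V\pm\Delta_{s,t})^{1/2}$ lies within $\|F\|$ of $V^{1/2}\pm F$. \qed

\noindent\textit{Proof of Lemma \ref{L:clt}.} Put $V(t)=J_{t,T}+\rho^2\Id$ and $t_0=0$. Let $t_j$ be the first time after $t_{j-1}$ at which $V(t)-\frac12V(t_{j-1})$ is singular, or $T$ if there is none. Write $V_j=V(t_j)$. Then $V_j\ge\frac12V_{j-1}$, and $\det V_j\le\frac12\det V_{j-1}$ unless $t_j=T$. Therefore $t_n=T$ for some $n\le C\log(1/r)$.

Let $\hat t_j$ be the first time after $t_{j-1}$ at which $V_{j-1}-\la M\ra_{t_{j-1},t}$ is singular, capped at $t_j$. Define
\begin{equation}\label{flat}
U_j=M_{t_j}+V_j^{1/2}\zeta,\qquad U_j^\flat=M_{\hat t_j}+\big(V_{j-1}-\la M\ra_{t_{j-1},\hat t_j}\big)^{1/2}\zeta .
\end{equation}
For each $z\in\mathbb R^D$, the process $\exp(iz\cdot M_t-\frac12z^T(V_{j-1}-\la M\ra_{t_{j-1},t})z)$ is a bounded martingale on $[t_{j-1},\hat t_j]$. Consequently,
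\begin{equation}\label{complete}
U_j^\flat\text{ and }U_{j-1}\text{ have the same conditional law given }\cF_{t_{j-1}} .
\end{equation}
This holds under any measure for which $M$ is a local martingale.

We have $V_{j-1}-\la M\ra_{t_{j-1},t_j}=V_j-\Delta_{t_{j-1},t_j}$ and $J_{t_{j-1},t_j}\le V_j$. By Lemma \ref{L:root}, outside a negligible event, $\hat t_j=t_j$ and $|U_j^\flat-U_j|\le h:=\rho\log(1/r)$. Thus for every Borel set $\mathcal A$, with $h$-neighborhood $\mathcal A^h$,
\[
P(U_j\in\mathcal A)\le P(U_{j-1}\in\mathcal A^h)+Cr^N .
\]
Now $U_n=M_T+\rho\zeta$ and $U_0$ has the law of $\cN(J)+\rho\zeta$. Iterating, we get $P(M_T\in\mathcal A)\le P(\cN(J)\in\mathcal A^{(n+2)h})+Cr^N$. Apply this to a convex set and to its complement, and use (\ref{shell}). The result is $d_c(M_T,\cN(J))\le Cr^{1-\eta}\log^2(1/r)$, which suffices because $\eta$ is arbitrary. \qed

\subsection{The Exact Rate}\label{A:sharp}
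Suppose that $h^2/C\le V\le Ch^2$ and $k\ge1$. Derivatives of the Gaussian density integrate to zero, and $1_\cK$ is constant on the open ball of radius $\dd(z)$ about $z$. Therefore
\begin{equation}\label{deriv}
\big|\nabla_z^kP(z+\cN(V)\in\cK)\big|\le Ch^{-k}e^{-\dd(z)^2/(Ch^2)} .
\end{equation}

\noindent\textit{Proof of Lemma \ref{L:sharp}.} Let $S_t=M_t+r\xi_t$, $t_*=T-T_0$ and $\rho=Lr\le1$. The constant $L\ge1$ will be chosen last, and no constant $C$ depends on it. Define
\[
\kappa(t)=d_c(S_t,\cN(J_{0,t})),\qquad\omega(t)=\big((t-t_*)^++\rho^2\big)^{1/2},\qquad\kappa^*=\sup_{t\le T}\omega(t)\kappa(t)<\infty .
\]
Fix $t\in(t_*,T]$ and a convex set $\cK$. For $s\le t$, put
\[
h_s=(t-s+\rho^2)^{1/2},\qquad\mathfrak b=\frac{1+\kappa^*/\rho}{\omega(t)}\ge\frac1C .
\]

\noindent\textit{Step 1: anti-concentration.} We have $\omega(t)\le\omega(s)+h_s$. If $h_s<\omega(t)/2$, then $\omega(s)>\omega(t)/2>\rho$, so $s>t_*$. By (\ref{nondeg}), it follows that
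\begin{equation}\label{kap}
J_{0,s}\ge1/C\quad\text{and}\quad\kappa(s)\le2\rho\mathfrak b\qquad\text{whenever }h_s<\omega(t)/2 .
\end{equation}
The set $\{\dd\le h\}$ is a difference of two convex sets. Hence (\ref{shell}) and (\ref{kap}) give
\begin{equation}\label{anti}
P(\dd(S_s)\le h)\le C\mathfrak bh\qquad\text{for }h\ge h_s .
\end{equation}
When $h_s\ge\omega(t)/2$, this is trivial because $\mathfrak bh\ge1/2$.

\noindent\textit{Step 2: inserting a weight.} We claim that for every $m$,
\begin{equation}\label{wanti}
E\big[\la Y_s\ra^m1_{\{\dd(S_s)\le h\}}\big]\le C\mathfrak bh\qquad\text{for }h\ge h_s .
\end{equation}
For $k\ge0$, let $s_k=(s-2^k\delta)^+$ and define
\begin{align*}
\mathcal A_k&=\big\{\la Y_{s_k}\ra\le2^{k/4}\la y_0\ra,\ |M_s-M_{s_k}|\le2^k\sqrt\delta\big\},\\
\mathcal A'_k&=\big\{\la Y_{s_k}\ra\le2^{k/4}\la y_0\ra,\ \dd(S_{s_k})\le2^{k+2}h\big\}\in\cF_{s_k},
\end{align*}
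with $\mathcal A_{-1}=\emptyset$. Since $\xi_s-\xi_{s_k}=O_*(2^{k/2}\sqrt\delta)$, the event that $|\xi_s-\xi_{s_k}|>2^k$ for some $k$ has probability $O(\delta^N)$. It contributes at most $C\delta\le C\mathfrak bh$ to (\ref{wanti}), and we discard it.

Some $\mathcal A_k$ occurs, because $s_k=0$ for large $k$. If $k$ is the first such index and $\dd(S_s)\le h$, then $\mathcal A'_k\cap\mathcal A_{k-1}^c$ occurs. As $h_{s_k}\le2^{k+2}h$, (\ref{anti}) gives $P(\mathcal A'_k)\le C2^k\mathfrak bh$.

On $\mathcal A'_k$, Lemma \ref{L:mom} bounds all moments of $Y_{s'}$ given $\cF_{s_k}$, for $s'\in[s_{k-1},s]$, uniformly in $k\ge1$. Indeed, either $s_k=0$, or $s'-s_k\ge2^{k-1}\delta$ while $\la Y_{s_k}\ra^2\le C2^{k/2}$. The Markov, BDG and Cauchy--Schwarz inequalities then give
\[
E\big[\la Y_s\ra^m1_{\mathcal A_{k-1}^c}\,\big|\,\cF_{s_k}\big]\le C4^{-k}\quad\text{on }\mathcal A'_k .
\]
For $k=0$ this is immediate from Lemma \ref{L:mom}. Summing over $k$ proves (\ref{wanti}).

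\noindent\textit{Step 3: the heat flow.} Let $\varphi(s,z)=P(z+\cN(J_{s,t}+\rho^2\Id)\in\cK)$ and $\varphi^{(k)}_s=\nabla_z^k\varphi(s,S_s)$. By (\ref{nondeg}), the covariance here is comparable to $h_s^2\Id$. Let $F$ stand for any $O_*(1)$ process. Combining (\ref{deriv}) with (\ref{wanti}), and with (\ref{anti}) and the Cauchy--Schwarz inequality, we get for $k\ge1$
\begin{equation}\label{two}
E|\varphi^{(k)}_s|\la Y_s\ra^m\le C\mathfrak bh_s^{1-k},\qquad E|\varphi_s^{(k)}||F_s|\le C\mathfrak bh_s^{1/2-k}.
\end{equation}
Note that $\int_0^th_s^{-j}ds$ is at most $C$ for $j<2$, and at most $C\rho^{2-j}$ for $j>2$.

Since $\partial_s\varphi=-\frac12Q_s:\nabla^2\varphi$, It\^o's formula gives
\begin{equation}\label{dphi}
d\varphi^{(k)}_s=\Big[\tfrac12\varphi_s^{(k+2)}:(q-Q_s+rF)+r\varphi_s^{(k+1)}F\Big]ds+\varphi_s^{(k+1)}(G^T+rF)dw_s .
\end{equation}
For a regular tensor field $g$ of order $k$, set $\mathcal R_k(g)=E\int_0^t\varphi_s^{(k)}\cdot(g-\bar g(X_s))ds$. Take $k=0$ in (\ref{dphi}), and use $\bar q(X_s)-Q_s=rF$ and (\ref{two}). We obtain
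\begin{equation}\label{lind}
E\varphi(t,S_t)-\varphi(0,0)=\tfrac12\mathcal R_2(q)+O(r\mathfrak b).
\end{equation}

\noindent\textit{Step 4: two correctors.} Let $k\in\{2,3\}$, and let $\Phi,\psi$ be associated with $g$ as in (\ref{ito}). Apply the product rule to $\delta\varphi_s^{(k)}\cdot\Phi$, using (\ref{ito}) and (\ref{dphi}). The leading covariation term involves the regular tensor field $g'=G^T\psi^T$ of order $k+1$, and
\[
\mathcal R_k(g)=-\sqrt\delta\,E\int_0^t\varphi_s^{(k+1)}\cdot g'\,ds+\mathrm{Rem}.
\]
The remainder is at most $Cr^2$ times
\[
|\varphi_0^{(k)}|+E|\varphi_t^{(k)}|\la Y_t\ra^m+E\int_0^t\Big[|\varphi_s^{(k+2)}|\la Y_s\ra^m+\big(|\varphi_s^{(k)}|+|\varphi_s^{(k+1)}|+r|\varphi_s^{(k+2)}|\big)|F|\Big]ds .
\]
By (\ref{two}), $|\mathrm{Rem}|\le Cr^2\mathfrak b\rho^{1-k}\le C\mathfrak br^{3-k}$. For $k=3$, the leading term is at most $C\sqrt\delta\,\mathfrak b/\rho$, so $|\mathcal R_3(g)|\le C\mathfrak b$ for every regular $g$.

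Now take $k=2$ and $g=q$. Replacing $g'$ by $\overline{g'}(X_s)$ in the leading term costs $\sqrt\delta\,|\mathcal R_3(g')|\le Cr\mathfrak b$. Replacing $X_s$ by $\bar X_s$ then costs at most $Cr^2\mathfrak b\rho^{-1/2}$. Therefore
\[
|\mathcal R_2(q)|\le Cr\mathfrak b+Cr\int_0^t|E\varphi_s^{(3)}|ds .
\]
The quantity $E\varphi_s^{(3)}$ is an integral of $P(S_s\in\cK-z)$ against third derivatives of a Gaussian density. Replacing $S_s$ by $\cN(J_{0,s})$ changes it by at most $C\kappa(s)h_s^{-3}$. After the replacement it equals $\nabla^3\varphi(0,0)$, which is bounded. Using (\ref{kap}) where $h_s<\omega(t)/2$ and $\kappa\le1$ elsewhere,
\[
\int_0^t\kappa(s)h_s^{-3}ds\le4\mathfrak b+4/\omega(t)\le8\mathfrak b .
\]
Hence $|\mathcal R_2(q)|\le Cr\mathfrak b$.

\noindent\textit{Step 5: conclusion.} By (\ref{lind}) and (\ref{smoothing}), $\kappa(t)\le C\rho+Cr\mathfrak b$. For $t\le t_*$ we have trivially $\omega(t)\kappa(t)\le\rho$. Thus $\kappa^*\le CLr+C\kappa^*/L$. Choosing $L$ large gives $\kappa^*\le Cr$, and $\omega(T)\ge\sqrt{T_0}$ completes the proof. \qed

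\subsection{Parameters in the Slow Drift Only}\label{A:slow}
Assume the hypotheses of Theorem \ref{T:slow}. Now $R=\sqrt\epsilon\,\Id$. The upper block of $G$ is $\sigma_1^{-1}\nabla_\theta c_\theta$ and its lower block is zero, so $M$ is driven by $w^1$ alone. We first couple $(X,Y)$ to the system with $\epsilon=0$.

\begin{lemma}\label{L:couple}
Let $p\ge10$ be even and $\epsilon\le\delta$. There are a stopping time $\tau\le T$ and adapted processes $k$, $\nu\ge0$ and $(X^0,Y^0)$, the last starting from $(x_0,y_0)$, such that
\[
dX^0=c_\theta(X^0,Y^0)dt,\qquad dY^0=\delta^{-1}f(X^0,Y^0)dt+\delta^{-1/2}a^{1/2}(X^0,Y^0)(dw^2+k\,dt).
\]
They satisfy $|k|\le C\sqrt{\epsilon/\delta}\,\nu$, and $|G(X,Y)-G(X^0,Y^0)|\le\sqrt\epsilon\,\nu$ before $\tau$. Moreover,
\[
P(\tau<T)\le C\delta^{p/2-1},\qquad E\int_0^T\nu^pdt\le C,\qquad E\exp\Big(\frac1C\int_0^T\nu^2dt\Big)\le C .
\]
\end{lemma}

\noindent\textit{Proof.} Write $\check X=X-X^0$ and $\check Y=Y-Y^0$. Choose $\lambda=C\la Y\ra^m\ge1$ so that $|A|\le\lambda$ and, while $|\check Y|\le1$, each of $c_\theta,f,a^{1/2},G$ differs between the two systems by at most $\sqrt\lambda(|\check X|+|\check Y|)$. By Theorem \ref{T:erg}(a), there is a $C_1$ with $P(\int_0^T\lambda^pdt\ge C_1)=O(\delta^N)$. Let $\tau$ be the first time at which $\delta\lambda|\check Y|^2=\epsilon$ or $\int_0^t\lambda^pds=C_1$, capped at $T$. For a large constant $L$, put
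\[
k=L\delta^{-1/2}\lambda\,a^{-1/2}(X^0,Y^0)\check Y1_{t<\tau},\qquad\nu=\epsilon^{-1/2}\lambda(|\check X|+|\check Y|)1_{t<\tau}.
\]
The equations are locally Lipschitz. They do not explode before $\tau$, since $|\check Y|\le1$ there, nor afterwards, by Lemma \ref{L:mom}. The bounds on $k$ and $G$ are clear.

Let $j\in\{2,p\}$. We have $\cL_x\lambda^{j-1}\le C$ and $|\nabla_y\lambda|\le C\lambda$. Before $\tau$, It\^o's formula and Young's inequality therefore bound the drifts of $|\check X|^j$ and $\delta\lambda^{j-1}|\check Y|^j$, respectively, by
\[
C\lambda^j\big(|\check X|^j+|\check Y|^j+\epsilon^{j/2}\big)\qquad\text{and}\qquad\lambda^j\big(C|\check X|^j+(C-jL)|\check Y|^j\big).
\]
Here $C$ does not depend on $L$. For large $L$, the process $\mathcal W_j=\epsilon^{-j/2}(|\check X|^j+\delta\lambda^{j-1}|\check Y|^j)$ thus satisfies
\[
d\mathcal W_j\le\big[C\lambda^j(1+\mathcal W_j)-\nu^j\big]dt+d\mathfrak m_j
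\]
for a local martingale $\mathfrak m_j$. Moreover,
\[
d\la\mathfrak m_2\ra\le C\big[\epsilon^{-1}\lambda|\check X|^2+\epsilon^{-2}\delta\lambda^3|\check Y|^2(|\check X|+|\check Y|)^2\big]dt\le C\nu^2dt,
\]
because $\delta\lambda|\check Y|^2\le\epsilon$.

Multiply by $\exp(-C\int_0^t\lambda^jds)$, which is bounded below up to $\tau$. We get, for $t\le\tau$,
\[
\mathcal W_j(t)+\int_0^t\nu^jds\le C(1+\tilde{\mathfrak m}_j(t)),
\]
where $\tilde{\mathfrak m}_j$ is a local martingale starting at $0$ with $\la\tilde{\mathfrak m}_j\ra\le\la\mathfrak m_j\ra$. For $j=p$, this bounds $E\mathcal W_p(\tau)$ and $E\int\nu^p$. If the first stopping rule applies, then $\mathcal W_p(\tau)\ge\delta^{1-p/2}$, and the bound on $P(\tau<T)$ follows. For $j=2$ and a small $\beta>0$, we have $\beta\tilde{\mathfrak m}_2-\frac12\beta^2\la\tilde{\mathfrak m}_2\ra\ge\frac1C\int\nu^2-C$. The exponential of the left side is a supermartingale, which gives the last bound. \qed

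\noindent\textit{Proof of Theorem \ref{T:slow}.} For any fixed $\iota\in(0,1)$, the case $\epsilon\ge\iota\delta$ follows from Theorem \ref{T:main}. We therefore assume $\epsilon\le\iota\delta$. Then $r$ is comparable to $\sqrt\delta$, and from now on we take $r=\sqrt\delta$. Put
\[
\tilde w=w^2+\int k\,dt,\qquad Z_t=\exp\Big(\int_0^tk\,d\tilde w-\frac12\int_0^t|k|^2ds\Big),\qquad d\tilde P=Z_T^{-1}dP .
\]
By Lemma \ref{L:couple}, if $\iota$ is small enough in terms of $p$, then Novikov's condition holds and $\sup_tZ_t^{\pm1}$ has bounded moments of order $p$. Moment bounds thus pass between $P$ and $\tilde P$ by the Cauchy--Schwarz inequality.

In this proof, $O_*$ and `negligible' refer to either measure, and to moments and powers up to an order that tends to infinity with $p$. Only finitely many are used, depending on $\eta$; we fix $p$, and then $\iota$, accordingly. By H\"older's inequality, $(\int_s^t\nu^2)^{1/2}=O_*((t-s)^{2/5})$. Hence, by the BDG inequality,
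\begin{equation}\label{Zinc}
Z_t-Z_s=O_*\big(\sqrt\epsilon\,r^{-1}(t-s)^{2/5}\big).
\end{equation}

Under $\tilde P$, $(w^1,\tilde w)$ is a Wiener process and $(X^0,Y^0)$ is the system with $\epsilon=0$. By pathwise uniqueness, it is a function of $\tilde w$. Let $M^0=\int G(X^0,Y^0)^Tdw$, which is driven by $w^1$ alone. Theorem \ref{T:erg} and Section \ref{A:clt} apply to $M^0$ under $\tilde P$, with the same $J_{s,t}$. Furthermore,
\begin{equation}\label{cond}
\text{under $\tilde P$, given $\cF_t\vee\sigma(\tilde w)$, $M^0_T-M^0_t$ is centered Gaussian with covariance }\la M^0\ra_{t,T}.
\end{equation}
Let $\Gamma=\la M^0\ra_{0,T}$. Set $H=J\Gamma^{-1}$ if $J/2\le\Gamma\le2J$, and $H=\Id$ otherwise; the second case is negligible. Then $H=\Id+O_*(r)$. We study $U=HM^0_T$, and then compare it with $J\hat u$.

\noindent\textit{Step 1: the law of $U$ under $\tilde P$.} By (\ref{cond}), outside a negligible event, $U$ is Gaussian with covariance $J\Gamma^{-1}J$ given $\tilde w$. The Gaussian measure of $\cK$ is a smooth function of $\Gamma$, with derivatives bounded uniformly in $\cK$. Taylor's formula and Theorem \ref{T:erg}(b) give
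\begin{equation}\label{step1}
|\tilde P(U\in\cK)-P(\cN(J)\in\cK)|\le C|\tilde E\Gamma-J|+C\tilde E|\Gamma-J|^2+C\delta\le C\delta .
\end{equation}

\noindent\textit{Step 2: return to $P$.} Take $\rho,t_j,V_j$ and $U_j^\flat$ from Section \ref{A:clt}, with $M^0$ in place of $M$, and put
\[
U_j^\sharp=H\big(M^0_{t_j}+\la M^0\ra_{t_j,T}^{1/2}\zeta\big).
\]
By (\ref{cond}), $U_j^\sharp$ and $U$ have the same conditional law given $\cF_{t_j}$ under $\tilde P$. By (\ref{complete}), applied under both measures, $\tilde E[(Z_{t_j}-Z_{t_{j-1}})1_\cK(U_j^\flat)]=0$. Therefore
\[
P(U\in\cK)-\tilde P(U\in\cK)=\sum_{j=1}^n\mathcal T_j,\qquad\mathcal T_j=\tilde E\Big[(Z_{t_j}-Z_{t_{j-1}})\big(1_\cK(U_j^\sharp)-1_\cK(U_j^\flat)\big)\Big].
\]
Apply Lemma \ref{L:root} with $V=V_j$, on $[t_{j-1},t_j]$ and on $[t_j,T]$. It shows that $|U_j^\sharp-U_j^\flat|\le r^{1-2\eta}$ outside a negligible event. By (\ref{step1}) and (\ref{shell}), the two indicators differ with probability at most $Cr^{1-2\eta}$. H\"older's inequality and (\ref{Zinc}) give
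\begin{equation}\label{crude}
|\mathcal T_j|\le C\sqrt\epsilon\,(t_j-t_{j-1})^{2/5}r^{-3\eta}.
\end{equation}
As $n\le C\log(1/r)$, the sum is at most $C\sqrt\epsilon\,r^{-4\eta}\le C\epsilon^{1/2-2\eta}$.

Now assume Condition \ref{C:term}, and take $\eta=1/20$. By (\ref{nondeg}), $V_j$ is comparable to $h_j^2\Id$, where $h_j^2=T-t_j+\rho^2$. The construction of the $t_j$ gives $t_j-t_{j-1}\le Ch_j^2$ and $h_j\le C2^{-j/(2D)}$. By (\ref{crude}), the terms with $h_j\le r^{1/4}$ sum to at most $C\sqrt\epsilon\,r^{1/20}\log(1/r)$.

Let $h_j>r^{1/4}$. Given $\cF_T$, the vectors $U_j^\sharp$ and $U_j^\flat$ are Gaussian. Outside a negligible event, their means are $M^0_{t_j}+O_*(r)$ and, by Theorem \ref{T:erg}(b), their covariances are $V_j+O_*(rh_j)$. Interpolate linearly between the two means and between the two covariances, and use (\ref{deriv}) with $k=1,2$. Outside a negligible event, the conditional probabilities of $\cK$ then differ by at most
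\[
O_*(r/h_j)\exp\big(-\dd(M^0_{t_j})^2/(Ch_j^2)\big).
\]
Since $U-M^0_{t_j}=O_*(h_j)$, (\ref{step1}) gives $\tilde P(\dd(M^0_{t_j})\le h_j^{3/4})\le Ch_j^{3/4}$. The exponential factor therefore has $L^2(\tilde P)$ norm at most $Ch_j^{3/8}$. With (\ref{Zinc}), we obtain
\[
|\mathcal T_j|\le C\sqrt\epsilon\,\big(h_j^{4/5-1+3/8}+r\big)=C\sqrt\epsilon\,\big(h_j^{7/40}+r\big).
\]
These terms sum to at most $C\sqrt\epsilon$. Thus, under $P$, $d_c(U,\cN(J))$ is at most $C(\epsilon^{1/2-2\eta}+\delta)$ in general, and at most $C(\sqrt\epsilon+\delta)$ under Condition \ref{C:term}.

\noindent\textit{Step 3: from $U$ to the MLE.} Work on $\Omega_1\cap\{\tau=T\}\cap\{J/2\le\Gamma\le2J\}$, whose complement has probability $O(\delta)$. By Lemma \ref{L:exp},
\begin{equation}\label{diff}
J\hat u-U=H\Big[\big(M_T(\hat\theta)-M_T\big)+\big(M_T-M^0_T\big)+\big(\Gamma-K_T(\hat\theta)\big)\hat u\Big].
\end{equation}
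Recall that $\hat\theta-\theta=\sqrt\epsilon\,\hat u$. By Lemma \ref{L:couple},
\[
|\Gamma-K_T(\hat\theta)|\le C\sqrt\epsilon\,(1+|\hat u|)\int_0^T(\nu^2+\la Y\ra^m)dt .
\]
The first two terms in brackets are $O_*(\epsilon^{1/2-\eta})$ and $O_*(\sqrt\epsilon)$. So (\ref{diff}) is $O_*(\epsilon^{1/2-\eta})$, and (\ref{perturb}) proves the first assertion of the theorem.

Under Condition \ref{C:term}, define the adapted process
\[
\Xi_t=1+Z_t+\sup_\vartheta\big(|M_t(\vartheta)|+|\nabla M_t(\vartheta)|\big)+\epsilon^{-1/2}|(M-M^0)_{t\wedge\tau}|+\int_0^t(\nu^2+\la Y\ra^m)ds .
\]
Then $\Xi_0=2$ and $\Xi_t-\Xi_s=O_*((t-s)^{2/5})$; for the supremum, apply Kolmogorov's criterion in $\vartheta$ to the increments. By (\ref{ubound}) and (\ref{diff}), $|J\hat u-U|\le C\sqrt\epsilon\,\Xi_T^3$. It remains to show that
\begin{equation}\label{last}
P\big(\dd(U)\le C\sqrt\epsilon\,\Xi_T^3\big)\le C(\sqrt\epsilon+\delta).
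\end{equation}

Let $s_j=T(1-4^{-j})$ for $0\le j\le j_*$, where $j_*$ is the largest integer with $4^{-j_*}\ge r$. Let $\Omega_2\in\sigma(\tilde w)$ be the event that $J/2\le\Gamma\le2J$ and $\la M^0\ra_{s_j,T}\ge4^{-j}/C$ for all $j\le j_*$. Its complement is negligible, by (\ref{nondeg}) and Theorem \ref{T:erg}(b). By (\ref{cond}) and (\ref{shell}), for every $h>0$,
\begin{equation}\label{fwd}
\tilde P\big(\dd(U)\le h\,\big|\,\cF_{s_j}\vee\sigma(\tilde w)\big)\le C2^jh\quad\text{on }\Omega_2 .
\end{equation}
Since $Z_T\le\Xi_T$, the left side of (\ref{last}) is at most
\[
C\delta+\sum_{i\ge0}2^{i+1}\tilde P\big(\Omega_2,\ \Xi_T\ge2^i,\ \dd(U)\le C8^i\sqrt\epsilon\big).
\]
The terms with $i\le1$ are $O(\sqrt\epsilon)$, by (\ref{fwd}) with $j=0$. If $i\ge2$ and $\Xi_T\ge2^i$, then either $|\Xi_T-\Xi_{s_{j_*}}|\ge2^i/C$, or $|\Xi_{s_j}-\Xi_{s_{j-1}}|\ge2^{i-j/5}/C$ for some $1\le j\le j_*$. Using tenth moments, the first event has probability at most $C2^{-10i}r^4$. The second lies in $\cF_{s_j}$ and has probability at most $C2^{-10i-6j}$. By (\ref{fwd}), the sum is at most
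\[
C\sqrt\epsilon+C\sum_i2^i\Big(2^{-10i}r^4+\sum_j8^i2^j\sqrt\epsilon\,2^{-10i-6j}\Big)\le C(\sqrt\epsilon+\delta).
\]
This proves (\ref{last}), and with it the theorem. \qed

\end{document}
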